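# The phase diagram of the Wright–Fisher model on the sharp peak landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Wright–Fisher model for $m$ chromosomes of length $\ell$ over $\kappa$ letters, with mutation probability $q$ per locus and one master sequence of fitness $\sigma>1$. We send $\ell$ to infinity, we keep $\sigma$ bounded, and we impose no relation between the parameters. Let $n=m(\sigma-1)$. For $n\ll\kappa^\ell$, the quasispecies is separated from the disordered phase by the equation
$$m\psi=\ln\frac{\kappa^\ell}{1+n},$$
where $\psi$ is Cerf's cost function, evaluated at an explicit effective mutation probability. This covers weak selection, arbitrarily rare mutations and exponentially large populations, and it yields the finite population correction to the error threshold. For $\ell^3\ll n\ll\kappa^\ell$, we compute the critical window with its exact constant. When $n$ is of order $\kappa^\ell$ or larger, the transition becomes continuous, and we identify the limit law. The proofs rely on stationarity inequalities for product test functions.

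## 1. Introduction

Eigen's model [9] describes an infinite population of macromolecules which replicate with errors. On the sharp peak landscape, only the master sequence has a selective advantage. When the mutation rate is below an error threshold, this sequence survives together with its close mutants, and they form a quasispecies. In a finite population, the master sequence can also be lost by chance, so the threshold depends on the population size $m$. Nowak and Schuster [13], with a birth and death approximation, and Campos and Fontanari [3], with finite size scaling, found effects on the scale $m^{-1/2}$. Alves and Fontanari [1] found a correction of order $1/m$ in another approximation.

Cerf gave rigorous results for the Moran model [4] and the Wright–Fisher model [5]. He fixes $\sigma$ and works in the regime
$$\ell,m\to+\infty,\qquad \ell q\to a\in\,]0,+\infty[,\qquad m/\ell\to\alpha\in[0,+\infty].\tag{1.1}$$
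For the Wright–Fisher model, the equilibrium density of the master sequence tends to $0$ if $\alpha\psi(a)<\ln\kappa$ and to $(\sigma e^{-a}-1)/(\sigma-1)$ if $\alpha\psi(a)>\ln\kappa$. Here $\psi$ solves a variational problem. In the same scaling, Dalmau obtained the distribution of the mutants [7] and treated class-dependent landscapes [8]; see also the book [6]. For the Moran model, Berger [2] compared the persistence and discovery times of the master sequence when $m\gg\ell$ and $m\ln m\ll\ell^2$. He obtained the threshold $q=\ln\sigma/\ell-\sqrt{2(\sigma-1)\ln\kappa/(\ell m)}$.

The regime (1.1) excludes weak selection and rare mutations. It also misses the transition whenever $m\gg\ell$, because the transition then sits at $a=\ln\sigma$, where $\alpha\psi(a)$ is an indeterminate form. Our goal is to remove the conditions (1.1). We locate the transition for arbitrary sequences $m,q$ and bounded $\sigma$. Two changes to the critical equation of [5] are needed. The mutation probability must account for back mutations, and $\ell\ln\kappa$ must be replaced by $\ln(\kappa^\ell/(1+n))$. The latter quantity vanishes when $n$ reaches $\kappa^\ell$, and the line of discontinuous transitions ends there.

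The proofs in [2, 4, 5] use bounding processes, in which all the mutants are put at distance $1$, or all at distance $\ell$, from the master sequence. These bounds are too coarse for large populations. We give instead to each sequence a weight, which is the potential of the mutation random walk. The mean weight has an exact one-dimensional drift formula, in which the discovery of the master sequence appears as a constant source term. With product test functions, we then obtain two matching differential inequalities for a Laplace transform of the equilibrium law.

Several ideas are borrowed. The weight is a form of Fisher's reproductive value, and Green functions were used for the infinite population problem by Galluccio [12]. Studying rare extinctions through a generating function is a standard heuristic in physics [10]. The limit density that we obtain is an instance of Wright's formula [14]. For strong selection far from the threshold, we use path estimates in the spirit of Freidlin and Wentzell [11], as in [5].

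Sections 2 and 3 contain the model and the results. The potential is studied in Section 4, the stationarity relations in Section 5 and the cost function in Section 6. Sections 7 and 8 treat the parameters close to and far from the error threshold. Section 9 assembles the estimates.

## 2. The Wright–Fisher model

Let $\mathcal A$ be an alphabet with $\kappa\ge2$ letters, and set $\Omega=\mathcal A^\ell$, $K=\kappa^\ell$. A population is an element $X$ of $\Omega^m$. We denote by $y$ its empirical distribution, and we write $\langle y,g\rangle=\sum_v y(v)g(v)$.

*Replication.* The master sequence $w^*$ has fitness $\sigma=1+s>1$, and the other sequences have fitness $1$. The density of the master sequence is $x=y(w^*)$. A parent is chosen with the law
$$y^\circ=\frac{y+sx\,1_{w^*}}{1+sx}.$$

*Mutation.* Each locus mutates independently with probability $q\in\,]0,1-1/\kappa[$, to one of the other letters chosen uniformly. We denote by $M$ the resulting transition matrix on $\Omega$, and we set $Q=(1-q)^\ell$.

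*Transition matrix.* Given $X_k$, the $m$ chromosomes of $X_{k+1}$ are independent with law $\pi=y^\circ M$. This Markov chain has a unique invariant probability measure $\mu$. The symbol $E$ refers to the chain at equilibrium, and
$$\operatorname{Master}=E(x).$$

## 3. Main results

*Asymptotic regime.* We fix $\kappa$ and $\sigma_0>1$, and we let $\ell\to+\infty$. The parameters $m\ge1$, $q$ and $\sigma\in\,]1,\sigma_0]$ are arbitrary functions of $\ell$. "Asymptotically" means for $\ell$ large enough, and $c,C$ denote positive constants. We set
$$n=ms,\qquad \Lambda=\ln\frac{K}{1+n}.$$

*Effective mutation probability.* Let $\gamma=1-\kappa q/(\kappa-1)$. We define $u$ and $\rho$ by
$$\frac1u=\frac1K\sum_{j\ge0}\Big(\big(1+(\kappa-1)\gamma^j\big)^\ell-(1-\gamma^j)^\ell\Big),\qquad \rho=\frac{\sigma(1-u)-1}{\sigma-1}.$$
We will see that $u=(1-Q)(1+O(1/\ell))$. The number $\rho$ is less than $1$, and it may be negative.

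*Cost function.* Let
$$F(\xi)=\frac{\sigma(1-u)\xi}{1+s\xi},\qquad I(p,\xi)=\xi\ln\frac\xi p+(1-\xi)\ln\frac{1-\xi}{1-p}.$$
The cost of a path $\xi_0,\dots,\xi_l$ in $[0,1]$ is $S=\sum_{k<l}I(F(\xi_k),\xi_{k+1})$. If $\rho>0$, we define $\psi$ as the infimum of the costs of the paths from $\rho$ to $0$. Otherwise we set $\psi=0$. By the chain rule for relative entropy, $\psi$ is the function $\psi(a)$ of [5], taken at $a=-\ln(1-u)$. We prove in Section 6 that, for $\rho>0$, we have $cs\rho^2\le\psi\le Cs\rho^2$ and
$$\psi\sim2s\big(\rho+(1-\rho)\ln(1-\rho)\big)\quad\text{when }s\rho\to0.\tag{3.1}$$

**Theorem 3.1.** *Suppose that $n/K\to0$. We have the following dichotomy.*

- *If $\limsup m\psi/\Lambda<1$, then*
$$\sqrt{1+n}\;\operatorname{Master}\le\exp\big(m\psi-\Lambda+o(\Lambda)\big)\to0,$$
*and the inequality is an equality when $\rho\ge0$.*
- *If $\liminf m\psi/\Lambda>1$, then $x/\rho\to1$ in $L^2$, and $\rho\sqrt n\to+\infty$.*

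**Theorem 3.2.** *Suppose that $\ell^3\ll n\ll K$, that $m\psi\sim\Lambda$, and that*
$$n\rho^2-\Lambda-\ln\Big(\sigma\sqrt{\Lambda/(4\pi)}\Big)\to\chi\in[-\infty,+\infty].$$
*Then $x/\rho$ converges in law to a Bernoulli variable with parameter $1/(1+e^{-\chi})$, and $\operatorname{Master}/\rho$ converges to this parameter.*

**Theorem 3.3.** *Suppose that $n/K\to\vartheta\in\,]0,+\infty]$, $\sigma\to\sigma_\infty$ and $\rho\sqrt K\to\beta\in[-\infty,+\infty]$.*

- *If $\beta=-\infty$, then $\sqrt K\operatorname{Master}\to0$.*
- *If $\beta=+\infty$, then $x/\rho\to1$ in $L^2$.*
- *If $\beta$ is finite, then $\sqrt K\,x$ converges in law. For $\vartheta<+\infty$, the limit has a density on $]0,+\infty[$ proportional to*
$$\xi^{\,2\vartheta/\sigma_\infty-1}\exp\big(\vartheta(2\beta\xi-\xi^2)\big).$$
*For $\vartheta=+\infty$, the limit is the constant $\frac12\big(\beta+\sqrt{\beta^2+4/\sigma_\infty}\big)$.*

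The pole of this density at $0$ is the trace of the disordered phase. It disappears at $m=\sigma\kappa^\ell/(2(\sigma-1))$.

Since $\psi$ is continuous, we recover the dichotomy of [5] in the regime (1.1). We spell out three other regimes. A threshold is understood in the sense of the dichotomy of Theorem 3.1.

**Corollary 3.4.**

1. *(Large populations.) Let $\sigma$ be fixed and $\ell\ll m\ll\kappa^\ell$. The error threshold is*
$$-\ln(1-u)=\ln\sigma-(1+o(1))\sqrt{\frac{(\sigma-1)\ln(\kappa^\ell/m)}{m}}.$$
*For $\ell\ll m\ll\ell^3$, it reads $q=\ln\sigma/\ell-(1+o(1))\sqrt{(\sigma-1)\ln\kappa/(\ell m)}$.*
2. *(Weak selection.) If $\sigma\to1$ and $\ell q/(\sigma-1)\to r\in[0,1[$, the threshold is*
$$2m(\sigma-1)(1-r+r\ln r)=\ell\ln\kappa.$$
3. *(Rare mutations.) If $\sigma$ is fixed and $\ell q\to0$, at any speed, the threshold is $m\psi_*=\ell\ln\kappa$, where $\psi_*=\lim_{u\to0}\psi\in\,]0,+\infty[$.*

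Up to extraction of a subsequence, the three theorems cover every sequence of parameters, except those with $m\psi\sim\Lambda$ and $n=O(\ell^3)$. For these we do not determine the limit law. We do not treat unbounded $\sigma$.

## 4. The mutation potential

Let $|v|$ be the Hamming distance between $v$ and $w^*$. At one locus, the mutation keeps the letter with probability $\gamma$ and otherwise resamples it uniformly. Thus $M$ is symmetric, it has the eigenvalue $\gamma^k$ with multiplicity $\binom\ell k(\kappa-1)^k$, and $M^j(v,w^*)=p_j(|v|)$, where
$$p_j(d)=K^{-1}\big(1+(\kappa-1)\gamma^j\big)^{\ell-d}(1-\gamma^j)^d.$$
For $\zeta\ge0$, we define
$$H_\zeta(v)=\sum_{j\ge0}\frac{p_j(|v|)-p_j(\ell)}{(1+\zeta)^{j+1}},\qquad h_\zeta=\frac{H_\zeta}{H_\zeta(w^*)}.$$
The function $h_\zeta$ takes values in $[0,1]$ and is nonincreasing in $|v|$. Moreover $H_0(w^*)=1/u$. We denote by $\bar g$ the uniform mean of a function $g$ on $\Omega$.

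**Lemma 4.1.** *Let $0\le\zeta\le1-Q$. There are numbers $u_\zeta,\nu_\zeta$, with $u_0=u$ and $\nu_0=u/K$, such that*
$$Mh_\zeta=h_\zeta+\zeta h_\zeta1_{v\ne w^*}-u_\zeta1_{w^*}+\nu_\zeta.\tag{4.1}$$
*Asymptotically, uniformly in $q$ and $\zeta$, we have $u=(1-Q)(1+O(1/\ell))$ and*
$$\bar h_\zeta\le\frac{C\ell^2}K,\qquad\sum_{v\ne w^*}h_\zeta(v)^2\le\frac C\ell,\qquad\max_{v\ne w^*}h_\zeta(v)\le\frac{C_1}\ell,\tag{4.2}$$
$$|u_\zeta-u|\le C\Big(\frac\zeta\ell+\frac{u\ell^2}K\Big),\qquad\frac uK\exp\Big(-\frac{C\zeta\ln\ell}q\Big)\le\nu_\zeta\le\frac{Cu}K.\tag{4.3}$$

*Proof.* Let $\mathcal T$ be an integer variable with $P(\mathcal T\le j)=(1-\gamma^j)^\ell=Kp_j(\ell)$. Its mean is at most $\sum_j\min(1,\ell\gamma^j)\le(2+\ln\ell)/q$. Shifting the index in the series, we get
$$MH_\zeta=(1+\zeta)H_\zeta-1_{w^*}+c_\zeta,\qquad c_\zeta=K^{-1}E(1+\zeta)^{-\mathcal T}.$$
This is (4.1), with $u_\zeta=1/H_\zeta(w^*)-\zeta$ and $\nu_\zeta=c_\zeta/H_\zeta(w^*)$. Since $Mh_\zeta(w^*)\ge Q$ and $c_\zeta\le1/2$, evaluating at $w^*$ gives
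$$1/H_\zeta(w^*)\le4(1-Q)\le4\ell q.$$
As $\bar H_\zeta\le E(\mathcal T)/K$, the bound on $\bar h_\zeta$ follows.

Let $B$ be binomial with parameters $\ell$ and $1-1/\kappa$, and let $k_0$ be its mean. Set $\phi(k)=1/(1+\zeta-\gamma^k)$ for real $k>0$, and $\phi(0)=0$. The diagonal entries of a function of $M$ are all equal, so they can be computed from its trace. Hence
$$H_\zeta(w^*)-\bar H_\zeta=E\phi(B),\qquad\sum_v\big(H_\zeta(v)-\bar H_\zeta\big)^2=E\phi(B)^2.$$
Therefore $\sum_{v\ne w^*}(h_\zeta-\bar h_\zeta)^2\le\operatorname{Var}\phi(B)/(E\phi(B))^2$. On $]0,+\infty[$, the function $\phi(k)$ decreases and $k\phi(k)$ increases. Thus
$$E\Big(\frac{\phi(B)}{\phi(k_0)}-1\Big)^2\le E\Big(\Big(\frac{k_0}B-1\Big)^21_{B\ge1}\Big)+P(B=0)\le\frac C\ell.$$
This gives the second bound in (4.2). The third follows, because the maximum is attained at the $\ell(\kappa-1)$ neighbors of $w^*$.

Next, $u(1-1/K)=1-Mh_0(w^*)$ lies between $(1-Q)(1-C_1/\ell)$ and $1-Q$. This proves the estimate on $u$. The bounds on $\nu_\zeta$ follow from $u\le1/H_\zeta(w^*)\le4(1-Q)$ and Jensen's inequality. Finally, the identity $\sum h_0\,Mh_\zeta=\sum h_\zeta\,Mh_0$ reads
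$$u_\zeta-u=\zeta\sum_{v\ne w^*}h_0h_\zeta+K\nu_\zeta\bar h_0-u\bar h_\zeta,$$
and we conclude with (4.2). ∎

## 5. Stationarity relations

### 5.1. The drift

For $0\le\zeta\le1-Q$, we set
$$R=\langle y,h_\zeta\rangle,\quad z=R-x,\quad\widetilde R=\langle\pi,h_\zeta\rangle,\quad\hat x=\frac x{1+sx},\quad\varepsilon_\zeta=s-\sigma u_\zeta.$$
We have $0\le z\le C_1(1-x)/\ell$, $x/\sigma\le\hat x\le x$ and $\varepsilon_0=s\rho$. Formula (4.1) gives the exact identity
$$\widetilde R=\frac{R+\varepsilon_\zeta x+\zeta z}{1+sx}+\nu_\zeta,\qquad\text{that is,}\qquad\widetilde R-R=\hat x(\varepsilon_\zeta-sR)+\frac{\zeta z}{1+sx}+\nu_\zeta.\tag{5.1}$$
We take $\zeta=0$ unless another value is specified.

**Lemma 5.1.** *Asymptotically, the following hold.*

(a) $E\hat x^2\le E(\hat xR)=\rho E\hat x+(1-\rho)/(\sigma K)$, *and* $0\le\operatorname{Master}-E\hat x\le sE(\hat xR)$.

(b) $\operatorname{Master}\ge1/(\sigma K)$. *If $\rho<0$, then* $\operatorname{Master}\le(1+1/|\rho|)/K$.

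(c) *If $\rho>0$, then* $E(x(1-x))\le C(u/s)\operatorname{Master}$ *and* $E(\hat x(R-\rho)^2)\le3/K+1/n$.

(d) *For $0\le\zeta\le1-Q$,* $Ez\le C\ell^2/K+C(s/u)\operatorname{Master}/\ell$.

*Proof.* Stationarity gives $E\widetilde R=ER$. Since $\sigma u=s(1-\rho)$, this is the equality in (a). The rest of (a) follows from $\hat x\le x\le R$ and $x-\hat x=s\hat xx$. We get (b) from the equality and $0\le R\le1$.

The equality also gives $E(\hat x(1-R))\le(1-\rho)E\hat x$, and $1-R\ge(1-x)/2$. This proves the first part of (c). For the second part, stationarity yields
$$E(R-\rho)^2\le E(\widetilde R-\rho)^2+\frac1m,\qquad\text{where}\quad\widetilde R-\rho=\frac{R-\rho}{1+sx}+\frac uK.$$
We conclude with $1-(1+sx)^{-2}\ge s\hat x$ and $u<s$.

Let now $g\ge0$. We have $y^\circ=y+s\hat x(1_{w^*}-y)$. Iterating the relation $E\langle y,g\rangle=E\langle y^\circ,Mg\rangle$, we get
$$E\langle y,g\rangle=\bar g+\sum_{j\ge1}E\Big(s\hat x\big(M^jg(w^*)-\langle y,M^jg\rangle\big)\Big).$$
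Every entry of $M^j$ is at least $p_j(\ell)$, so the sum is at most $sE(\hat x)\sum_vg(v)H_0(v)$. We obtain (d) by taking $g=h_\zeta1_{v\ne w^*}$ and using (4.2). ∎

### 5.2. Product test functions

For $0\le t<1$, we define
$$W_t=\prod_{i=1}^m\big(1-th_\zeta(X(i))\big),\qquad\widetilde W_t=(1-t\widetilde R)^m,\qquad\Delta_t=\frac1m\ln\frac{\widetilde W_t}{W_t}.$$
The conditional mean of $W_t$ at the next generation is $\widetilde W_t$, so $EW_t=E\widetilde W_t$. Since $mW_t\Delta_t\le\widetilde W_t-W_t\le m\widetilde W_t\Delta_t$, we obtain
$$E(W_t\Delta_t)\le0\le E(\widetilde W_t\Delta_t).\tag{5.2}$$
These inequalities do not require $m\Delta_t$ to be small, which is why they apply to all population sizes.

Let $V=\langle y,(h_\zeta-R)^2\rangle$. By Taylor's formula, for some $\xi,\xi'\in[0,1]$,
$$\Delta_t=-\frac{t(\widetilde R-R)}{1-t\xi}+\frac{t^2V}{2(1-t\xi')^2}.\tag{5.3}$$
For $x<1$, the variance between the master sequence and the other sequences gives $V\ge x(1-R)^2/(1-x)$. Also $V\le\langle y,h_\zeta^2\rangle$. Thus
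$$x(1-R)\max\Big(1-R,\,1-\frac{C_1}\ell\Big)\le V\le x+\frac{C_1z}\ell.\tag{5.4}$$

### 5.3. A general upper bound

For $p\in[0,1]$, let $G_p(\lambda)=\ln(1-p+pe^\lambda)-p\lambda$. Its second derivative lies between $p(1-p)e^{-|\lambda|}$ and $p(1-p)e^{|\lambda|}$. Hence
$$p(1-p)\big(e^{-|\lambda|}-1+|\lambda|\big)\le G_p(\lambda)\le p(1-p)\big(e^{|\lambda|}-1-|\lambda|\big).\tag{5.5}$$

**Lemma 5.2.** *There is a constant $A$ such that, asymptotically,*
$$E\Big(\big(sx(1-x)+ux\big)e^{-AnR}\Big)\le\frac{Cu}K.$$
*In particular, $\operatorname{Master}\le Ce^{An}/K$.*

*Proof.* Take $t=1-e^{-As}$, and let $R^\circ=\langle y^\circ,h_0\rangle$. We have $\widetilde R-R^\circ=-\sigma u\hat x+u/K$, whence
$$\ln(1-t\widetilde R)-\ln(1-tR^\circ)\ge tux-Ctu/K.$$
Suppose that $x<1$. Let $\Gamma$ be the geometric mean of $(1-th_0)/(1-t)$ over the chromosomes of $X$ other than $w^*$. By (4.2), $\ln\Gamma\ge As/2$. The inequality between the arithmetic and geometric means gives
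$$\begin{aligned}\ln(1-tR^\circ)-\langle y,\ln(1-th_0)\rangle&\ge\ln\frac{\sigma x+(1-x)\Gamma}{\sigma x+1-x}-(1-x)\ln\Gamma\\&=G_{1-x}\big(\ln(\Gamma/\sigma)\big)-G_{1-x}(-\ln\sigma).\end{aligned}$$
We have $\ln(\Gamma/\sigma)\ge(A/2-1)s$. By (5.5), if $A$ is large enough in terms of $\sigma_0$, the last expression is at least $s^2x(1-x)/2$. This bound on the left-hand side is trivial for $x=1$. Since $t\le As$, we get
$$\Delta_t\ge ct\big(sx(1-x)+ux\big)-Ctu/K.$$
We conclude with (5.2) and $1\ge W_t\ge(1-t)^{mR}=e^{-AnR}$. ∎

## 6. The cost function

We suppose here that $\rho>0$, and we set $\varepsilon=s\rho$. We will use
$$F(\xi)-\xi=\frac{s\xi(\rho-\xi)}{1+s\xi},\qquad F(\xi)-\rho=\frac{\xi-\rho}{1+s\xi},$$
$$I(p,\xi)=\int_\xi^p\frac{w-\xi}{w(1-w)}\,dw,\qquad2(p-\xi)^2\le I(p,\xi)\le\frac{(p-\xi)^2}{p(1-p)}.$$
The function $I(p,\xi)$ increases with $p$ for $p\ge\xi$. So if we keep only the successive minima of a path starting from $\rho$, its cost does not increase. We may therefore define $\psi$ with decreasing paths. The same monotonicity shows that $\psi$ is nonincreasing in $u$.

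**Lemma 6.1.** *For $\varepsilon$ small, $\psi=(1+O(\varepsilon))\,2s\big(\rho+(1-\rho)\ln(1-\rho)\big)$.*

*Proof.* Define $U$ on $[0,\rho]$ by $U(0)=0$ and $U'(\xi)=2s(\rho-\xi)/(1-\xi)$. We must compare $\psi$ with $U(\rho)$. The function $U$ is concave, and $0\le U'\le2\varepsilon$. Setting $D=F(\xi)-\xi$, we have
$$D=(1+O(\varepsilon))\,\xi(1-\xi)U'(\xi)/2,\qquad D\le\varepsilon\xi(1-\xi).$$

Let $\xi'<\xi\le\rho$ and $p=F(\xi)$. We have $I(p,\xi')\ge\lambda(p-\xi')-G_p(-\lambda)$ for every $\lambda$. For $\lambda=(1-C\varepsilon)U'(\xi)$, inequality (5.5) gives $G_p(-\lambda)\le\lambda D$. Hence
$$I(p,\xi')\ge(1-C\varepsilon)U'(\xi)(\xi-\xi').$$
Moreover $|U''(w)|\le2\varepsilon/(w(1-w))$ on $]0,\rho]$, so
$$U(\xi)-U(\xi')-U'(\xi)(\xi-\xi')=\int_{\xi'}^\xi|U''(w)|(w-\xi')\,dw\le2\varepsilon I(p,\xi').$$
Summing along a decreasing path, we obtain $U(\rho)\le(1+C\varepsilon)\psi$.

Conversely, the step from $\xi$ to $\xi-D$ costs at most
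$$(1+C\varepsilon)\frac{2D^2}{\xi(1-\xi)}\le(1+C\varepsilon)\big(U(\xi)-U(\xi-D)\big).$$
We jump from $\rho$ to a point slightly below $\rho$, we repeat such steps until we are close to $0$, and we jump to $0$. The first and last jumps can be made arbitrarily cheap. Thus $\psi\le(1+C\varepsilon)U(\rho)$. ∎

Let $\mathcal P_\delta$ be the set of the paths with $\xi_0=\rho-\delta$, with $\xi_1,\dots,\xi_{l-1}\in\,]\delta,\rho-\delta[$, and with $\xi_l\le\delta$.

**Lemma 6.2.** *Suppose that $\varepsilon\ge\varepsilon_0>0$. For $\delta$ small, every path of $\mathcal P_\delta$ satisfies $S\ge c_\delta l$, and*
$$\psi-C\delta\le\inf_{\mathcal P_\delta}S\le\psi\le C.$$
*The constants may depend on $\varepsilon_0$, but they are uniform in $\sigma$ and $u$.*

*Proof.* On $[\delta,\rho-\delta]$, we have $F(\xi)-\xi\ge c_1$ for some $c_1>0$ depending on $\delta$. Hence
$$I(F(\xi),\xi')\ge2(F(\xi)-\xi')^2\ge4c_1(\xi-\xi')+2c_1^2,$$
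and $S\ge2c_1^2l$.

Take a decreasing path from $\rho$ to $0$. Start it at its last point in $[\rho-\delta,\rho]$, move this point to $\rho-\delta$, and stop at the first point in $[0,\delta]$. The cost does not increase, so $\inf_{\mathcal P_\delta}S\le\psi$.

For the other bound, a jump from $[0,\delta]$ to $0$ costs at most $C\delta$. To go from $\rho$ to $\rho-\delta$, we use $\xi_k=1-d_k$, where $d_0=1-\rho$ and $d_{k+1}=\min(2d_k,d_0+\delta)$. Since $1-F(\xi_k)\ge d_k/\sigma$, the step $k$ costs at most
$$C(d_{k+1}-d_0)^2/d_k\le2C(d_{k+1}-d_0).$$
The numbers $d_{k+1}-d_0$ grow geometrically until they reach $\delta$, so the total cost is at most $C\delta$. Finally, for a fixed $\delta$, the jump from $\rho-\delta$ to $0$ has bounded cost. Thus $\psi\le C$. ∎

The two lemmas give (3.1) and $cs\rho^2\le\psi\le Cs\rho^2$. They also show that $\psi$ is continuous in $(\sigma,u)$. Where $\rho\le0$, this follows from the upper bound. Where $\rho>0$, a nearly optimal path of $\mathcal P_\delta$ has bounded length, so its cost varies little with the parameters. It can be completed, for nearby parameters, at an extra cost $C\delta$.

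## 7. Close to the error threshold

Throughout this section, $n\to+\infty$ and $\rho\to0$. Then $u\sim1-Q\sim s/\sigma$, and $q\ge cs/\ell$. We set
$$b=\rho\sqrt n,\qquad\theta=\frac{mu}K\sim\frac n{\sigma K}.$$
Let us explain the strategy. If $\sqrt n\,x$ followed Wright's density, proportional to $\xi^{2\theta-1}e^{2b\xi-\xi^2}$, then its Laplace transform $L$ and $f=-L'$ would satisfy $-f'=(b-\tau/2)f+\theta L$. We shall deduce from (5.2) the two halves of this equation, with small errors in the coefficients.

### 7.1. Two differential inequalities

We choose $T\ge\max(1,|b|,\sqrt{n/K})$ such that $\eta=T/\sqrt n\to0$. For $\tau\in[0,T]$, we put $t=\tau s/\sqrt n\le s\eta$. With $\zeta=0$, we define
$$f(\tau)=\sqrt n\,E(\hat xW_t),\qquad L(\tau)=EW_t.$$
With $\zeta=C_2s(1+T/\ell)/\sqrt n$, where $C_2$ is a large constant, we define
$$\tilde f(\tau)=\sqrt n\,E(x\widetilde W_t),\qquad g(\tau)=\sqrt n\,E(z\widetilde W_t),\qquad\tilde L(\tau)=E\widetilde W_t=EW_t.$$
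Asymptotically, $\zeta\le1-Q$. The role of $\zeta$ is to create a drift which absorbs the variance due to the mutants.

**Proposition 7.1.** *Let $r=C(\eta T+T/\ell^2+1/\ell)$, so that $r=o(T)$. Asymptotically, on $[0,T]$,*
$$0\le-f'\le(b-\tau/2+r)f+\theta_+L,\tag{7.1}$$
$$-\tilde f'\ge(b-\tau/2-r)\tilde f+(1+T/\ell)g+\theta_-\tilde L,\tag{7.2}$$
*where $\theta_+=(1+C\eta)\theta$ and $\theta_-=(1-C\eta)m\nu_\zeta$. Moreover*
$$\ln(\theta/\theta_-)\le C(\ell+T)\frac{\ln\ell}{\sqrt n}+o(1).\tag{7.3}$$

*Proof.* Take first $\zeta=0$. We insert (5.1), (5.3) and $V\ge\hat x(1-2R)$ into the first inequality of (5.2). We get
$$(s-t)E(\hat xRW_t)\le\Big(s\rho+2ts|\rho|-\frac t2\Big)E(\hat xW_t)+(1+2t)\frac uKL.$$
Differentiating $W_t$, we see that $0\le-f'\le msE(\hat xRW_t)/(1-t)$. Since $ms\rho/\sqrt n=b$ and $mt/\sqrt n=\tau$, this gives (7.1).

Take now the second value of $\zeta$. By (4.3) and $\sqrt{n/K}\le T$,
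$$|\varepsilon_\zeta-s\rho|\le\frac{Cs}{\sqrt n}\Big(\frac1\ell+\frac T{\ell^2}\Big),\qquad|\varepsilon_\zeta|\le Cs\eta.$$
We use the second inequality of (5.2), the upper bound in (5.4), and $0\le x-\hat x\le s\hat xR$. We get
$$\begin{aligned}(1+2t+|\varepsilon_\zeta|)\,sE(\hat xR\widetilde W_t)\ge{}&\Big(\varepsilon_\zeta-\frac t2-2t|\varepsilon_\zeta|-Ct^2\Big)E(x\widetilde W_t)\\&+\Big(\frac\zeta\sigma-\frac{2C_1t}\ell\Big)E(z\widetilde W_t)+\nu_\zeta\tilde L.\end{aligned}$$
For $C_2$ large, the coefficient of $E(z\widetilde W_t)$ is at least $2s(1+T/\ell)/\sqrt n$. By (5.1), $\widetilde R\ge(1-|\varepsilon_\zeta|)R/(1+sx)$, whence
$$-\tilde f'\ge msE(x\widetilde R\,\widetilde W_t)\ge(1-|\varepsilon_\zeta|)\,msE(\hat xR\widetilde W_t).$$
This gives (7.2). Finally, (7.3) follows from (4.3) and $q\ge cs/\ell$. ∎

The functions $f,\tilde f,L,\tilde L$ are nonincreasing. If $T\ge3b$, then (7.1) at $\tau=T$ gives $f(T)\le C\theta$. Integrating the two inequalities, we obtain in this case
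$$f(0)\le\theta_+\int_0^TL(\tau)e^{(b+r)\tau-\tau^2/4}d\tau+C\theta e^{(b+r)T-T^2/4},\tag{7.4}$$
$$\tilde f(0)\ge\theta_-\tilde L(T)\int_0^Te^{(b-r)\tau-\tau^2/4}d\tau.\tag{7.5}$$
We also record two consequences of Lemma 5.1(a):
$$E\hat x\le\rho_++\frac C{\sqrt K},\qquad\tilde f(0)=\sqrt n\operatorname{Master}=(1+o(1))f(0)+O\Big(\frac{\sqrt n}K\Big).\tag{7.6}$$

### 7.2. The weight of the quasispecies

The next lemma says that the master sequence cannot be present much more often than its mean density suggests.

**Lemma 7.2.** *Suppose that $\rho\sqrt{\min(n,K)}\to+\infty$, and take $T=3b$. Then*
$$1-\tilde L(T)\le\tilde f(0)/b+o(1).$$

*Proof.* We have $b\to+\infty$ and, by (7.6), $\tilde f(0)\le Cb$. From (5.1),
$$-\tilde L'=\sqrt n\,E\Big(\frac{\widetilde R\,\widetilde W_t}{1-t\widetilde R}\Big)\le(1+o(1))\big(\tilde f+g+\sqrt n\,\nu_\zeta\tilde L\big).$$
We integrate the three terms over $[0,T]$. On $[0,b]$, all the terms on the right of (7.2) are nonnegative, and
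$$\tilde f(\tau)\le\tilde f(0)e^{-(b-r)\tau+\tau^2/4}\le Cbe^{-b\tau/2}.$$
Since $\tilde f$ is nonincreasing, we deduce that $\int_0^T\tilde f\le\tilde f(0)/b+o(1)$.

Next, (7.2) gives $\theta_-\int_0^b\tilde L\le Cb$. As $\sqrt n\,\nu_\zeta\le C\theta_-/\sqrt n$ and $\tilde L$ is nonincreasing, the integral of the third term is $O(\rho)$.

It remains to bound $\int_0^Tg$. Let $\omega=\sqrt{\min(b,\ell)}$. By Lemma 5.1(d),
$$\int_0^{\omega/b}g\le C\omega\Big(\frac{\ell^2}{K\rho}+\frac1\ell\Big)\to0.$$
By (7.2),
$$\int_{\omega/b}^bg\le\frac{\tilde f(\omega/b)}{1+T/\ell}\le C\omega^2e^{-\omega/2}\to0,\qquad\int_b^Tg\le CT^2\tilde f(b)\to0.\qquad∎$$

### 7.3. The dichotomy

**Proposition 7.3.**

(i) *Suppose that $n\ge c\ell$, $n/K\to0$, $b\ge-1$ and $\limsup b_+^2/\Lambda<1$. Then*
$$\sqrt n\operatorname{Master}\le\exp\big(b_+^2-\Lambda+o(\Lambda)\big),$$
*with equality if $b\ge0$.*

(ii) *Suppose that $\rho\sqrt{\min(n,K)}\to+\infty$ and that $b^2\ge(1+\delta)\Lambda$ for a fixed $\delta>0$. Then $x/\rho\to1$ in $L^2$.*

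*Proof.* In both cases, $n\ge c\ell$ and $\theta$ is of order $e^{-\Lambda}$. If $n\ge\ell^4$, the right-hand side of (7.3) is $o(T)$. If $n\le\ell^4$, it is $o(\ell)$, while $\Lambda\ge c\ell$. Therefore
$$\theta_-\ge c\exp\big(-\Lambda-o(T^2+\Lambda_+)\big).\tag{7.7}$$

For (i), take $T=4(|b|+1)$. Inequality (7.4) gives $f(0)\le C\theta\exp((b_++r)^2)$, which is the upper bound. By Lemma 5.1(d), we have then
$$1-\tilde L(T)\le T\sqrt n\,ER\le CT\sqrt n\,\big(\operatorname{Master}+\ell^2/K\big)\to0.$$
For $b\ge0$, the lower bound follows from (7.5) and (7.7).

For (ii), take $T=3b$. By (7.5) and (7.7),
$$\tilde L(T)\le Cb\exp\big(\Lambda-(1-o(1))b^2\big)\to0.$$
Lemma 7.2 and (7.6) now give $E\hat x\sim\rho$. By Lemma 5.1(a), $E(\hat x-\rho)^2=o(\rho^2)$. Since $x/\hat x$ is bounded and tends to $1$ in probability, $x/\rho\to1$ in $L^2$. ∎

### 7.4. The critical window

*Proof of Theorem 3.2.* The hypotheses imply that $\rho\to0$ and $b^2\sim\Lambda\le C\ell$. Take $T=3b$. Since $n\gg\ell^3$, we have $rT\to0$ and $\theta_-\ge(1-o(1))\theta$. Set
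$$\Theta=2\sqrt\pi\,\theta e^{b^2}/b,\qquad\text{so that }\Theta\to e^\chi.$$
By (7.6), along a subsequence, $f(0)/b$ and $\tilde f(0)/b$ have a common limit $p\in[0,1]$. The integrals in (7.4) and (7.5) concentrate near $\tau=2b$, whence
$$\frac{f(0)}b\le\Theta\big(L(b)+o(1)\big),\qquad\frac{\tilde f(0)}b\ge(1-o(1))\,\Theta\tilde L(T).\tag{7.8}$$
Lemma 7.2 gives $\tilde L(T)\ge1-p-o(1)$.

Let $Y=\sqrt n\,\hat x$. We have $W_t\le e^{-\tau Y}$, so $f(b)\le1/b$. By Lemma 5.1(a), $EY^2\le bf(0)+\theta$. The Cauchy–Schwarz inequality, applied to $Y(1-W_t)$ at $\tau=b$, yields
$$(f(0)-f(b))^2\le(bf(0)+\theta)(1-L(b)).$$
Thus $L(b)\le1-p+o(1)$. With (7.8), we obtain $p=1/(1+e^{-\chi})$, including when $\chi$ is infinite.

Let $\xi$ be a limit in law of $Y/b$. Then $E\xi=p$ and $E\xi^2\le p$. Since $\tilde L(T)\le Ee^{-3bY}$, we have also $P(\xi>0)\le p$. Hence equality holds in $(E\xi)^2\le E(\xi^2)P(\xi>0)$, and $\xi$ is Bernoulli with parameter $p$. Finally, $x/\hat x\to1$ in probability. ∎

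### 7.5. Very large populations

*Proof of Theorem 3.3 for finite $\beta$.* Let $\omega=\sqrt{n/K}$, and take $T=A\omega$ with $A$ an arbitrarily large constant. Then
$$b/\omega\to\beta,\qquad r/\omega\to0,\qquad\theta_+/\omega^2\to1/\sigma_\infty,\qquad\liminf\theta_-/\omega^2\ge1/\sigma_\infty.$$
By Lemma 5.1(a), $\sqrt K\,x$ is bounded in $L^2$. Let $Z$ be one of its limits in law. By Lemma 5.1(d), $\sqrt K\,z\to0$ in $L^1$ for both values of $\zeta$.

Fix $\lambda\ge0$ and take $\tau=\lambda/\omega$, so that $mt=\lambda\sqrt K$. Then $W_t$ and $\widetilde W_t$ both differ from $\exp(-\lambda\sqrt K\,x)$ by $o(1)$ in probability. Setting $L_\infty(\lambda)=Ee^{-\lambda Z}$, we see that $L,\tilde L$ converge to $L_\infty$, and that $f/\omega,\tilde f/\omega$ converge to $-L_\infty'$.

We integrate (7.1) and (7.2) over intervals, we drop the term $g$, and we pass to the limit. The two inequalities match, so that
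$$L_\infty''=\Big(\frac\lambda{2\vartheta}-\beta\Big)L_\infty'+\frac{L_\infty}{\sigma_\infty}\qquad\text{on }]0,+\infty[.$$
Suppose that $\vartheta<+\infty$. An integration by parts shows that the Laplace transform of the announced density solves this equation. The Wronskian of two solutions is a multiple of $\exp(\lambda^2/(4\vartheta)-\beta\lambda)$. For two Laplace transforms of probability measures, it is bounded on $[1,+\infty[$, so it vanishes and the transforms are equal.

If $\vartheta=+\infty$, the bounded solutions are the multiples of $e^{-\xi\lambda}$, where $\xi$ is the positive root of $\xi^2=\beta\xi+1/\sigma_\infty$. ∎

## 8. Far from the error threshold

Throughout this section, $\rho\to\rho_\infty>0$ and $n\ge c\ell$. The constants may depend on these assumptions. We need estimates only up to factors $e^{o(n)}$. However, $u$ may be much smaller than $e^{-n}$, and $s$ may be too, so we must keep track of both.

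**Proposition 8.1.** *We have*
$$\operatorname{Master}\le K^{-1}\exp(m\psi+o(n)).\tag{8.1}$$
*For $\delta>0$ small, asymptotically,*
$$\mu(x\le\delta)\le K\operatorname{Master}\,\exp(-m\psi+c(\delta)n),\tag{8.2}$$
*where $c(\delta)\to0$ as $\delta\to0$.*

Up to extraction of a subsequence, either $s\to0$ or $s$ is bounded below. We treat these two cases after a common lemma.

### 8.1. A flux estimate

Let $\mathcal E=\{x\le\delta\}$ and $\mathcal B=\{x\ge\delta'\}$, with $\delta<\delta'\le\rho-C_1/\ell$. We define
$$J=\sum_{X\in\mathcal B}\mu(X)\,P_X(\text{the chain enters }\mathcal E\text{ before returning to }\mathcal B).$$
Let $\mathcal L\varphi(X)=E(\varphi(X_1)\mid X_0=X)-\varphi(X)$.

**Lemma 8.2.** *We have $\mu(\mathcal E)\le JK/u$. Moreover, for any function $\varphi$,*
$$\big(\min_{\mathcal E}\varphi-\max_{\mathcal B}\varphi\big)J\le E\big((\mathcal L\varphi)_+\big).$$

*Proof.* Outside $\mathcal B$, we have $R\le\rho$, so the drift of $R$ is at least $u/K$ by (5.1). Since $R\in[0,1]$, the mean hitting time of $\mathcal B$ is at most $K/u$ from any state. The first inequality follows from the representation of $\mu$ by excursions from $\mathcal B$.

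For the second, call a passage a time interval which starts at the first visit to $\mathcal B$ after a visit to $\mathcal E$, and which ends at the next visit to $\mathcal E$. By the ergodic theorem, passages occur with frequency $J$. During each of them, $\varphi$ increases by at least $\min_{\mathcal E}\varphi-\max_{\mathcal B}\varphi$. Whether a step belongs to a passage is known before this step. So the mean increase of $\varphi$ during passages, per unit of time, is at most $E((\mathcal L\varphi)_+)$. ∎

### 8.2. Weak selection

Suppose that $s\to0$. For $0<u'<s'$, let
$$\Phi(s',u')=\int_0^{2(s'-u')}\Big(1-\frac{u'}{s'-t/2}\Big)dt=2(s'-u')+2u'\ln\frac{u'}{s'}.$$
We have $u/s\to1-\rho_\infty$. If $s'=(1\pm\delta)s$ and $u'=(1\mp\delta)u$, then Lemma 6.1 gives $|\Phi(s',u')-\psi|\le c(\delta)s$ asymptotically.

*Proof of (8.1).* Take $s'=(1+\delta)s$ and $u'=(1-\delta)u$. Set
$$A(t)=E(\hat xW_t),\qquad B(t)=E(\hat x(1-R)W_t).$$
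We have $\widetilde R-R=s\hat x(1-R)-\sigma u\hat x+u/K$. By (5.2), (5.3) and (5.4), asymptotically,
$$(s'-t/2)B\ge uA-2u/K\qquad\text{for }0<t\le3s.$$
As long as $A>2/(\delta K)$, the right-hand side is at least $u'A$. Since $0\le B\le A$, this forces $t\le2(s'-u')$, and
$$-A'\le\frac{m(A-B)}{1-t}\le\frac{mA}{1-t}\Big(1-\frac{u'}{s'-t/2}\Big).$$
We integrate up to the first $t$ for which $A(t)\le2/(\delta K)$. We obtain
$$E\hat x\le\frac2{\delta K}\exp\big((1+o(1))\,m\Phi(s',u')\big),$$
and we let $\delta$ go to $0$. ∎

*Proof of (8.2).* Take $s'=(1-\delta)s$, $u'=(1+\delta)u$ and $t_1=2(s'-u')$. Then $cs\le t_1\le2s$. Set
$$\varphi_t=(1-t)^{mx},\qquad\tilde\varphi_t=(1-t\sigma Q\hat x)^m.$$
Since $\pi(w^*)\ge\sigma Q\hat x$, we have $\mathcal L\varphi_t\le\tilde\varphi_t-\varphi_t\le\tilde\varphi_t\ln(\tilde\varphi_t/\varphi_t)$. We expand the logarithm as in (5.3), using $\sigma Q\hat x-x=\hat x\big(s(1-x)-\sigma(1-Q)\big)$. Asymptotically, for $t\le t_1$,
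$$\mathcal L\varphi_t\le mt\,x\tilde\varphi_t\big(u'-(s'-t/2)(1-x)\big).\tag{8.3}$$
Let $A(t)=E(x\tilde\varphi_t)$. As $E(\mathcal L\varphi_t)=0$, we get $(s'-t/2)E(x(1-x)\tilde\varphi_t)\le u'A$. Therefore
$$-A'\ge mQ\,E(x^2\tilde\varphi_t)\ge mQA\Big(1-\frac{u'}{s'-t/2}\Big),$$
and $A(t_1)\le\operatorname{Master}\,\exp(-mQ\Phi(s',u'))$. Notice that $Q\to1$.

By (8.3), $E((\mathcal L\varphi_{t_1})_+)\le4nuA(t_1)$. We apply Lemma 8.2 with $\delta'=2\delta$ and $\varphi=\varphi_{t_1}$. The gap between the values of $\varphi$ on $\mathcal E$ and on $\mathcal B$ is at least $e^{-3\delta n}/2$. Thus
$$\mu(\mathcal E)\le8nKe^{3\delta n}A(t_1),$$
which gives (8.2). ∎

### 8.3. Strong selection

Suppose that $s$ is bounded below. Then $n$ is of order $m$, and Lemma 6.2 applies. Given the present population, the next value of $mx$ is binomial with parameters $m$ and $p=\pi(w^*)$. Since $\rho>0$, the number $Q$ is bounded below and $q\le C/\ell$. Hence
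$$|p-F(x)|\le C/\ell,\qquad1-p\ge\max\big(1-Q,\;c(1-x)\big).$$
We use the classical bounds
$$\frac{e^{-mI(p,k/m)}}{m+1}\le\binom mkp^k(1-p)^{m-k}\le e^{-mI(p,k/m)}.$$

*Proof of (8.1).* We claim that, from any population, the chain reaches $x=0$ within $j=O(\ln m)$ steps with probability at least
$$u\exp\big(-m(\psi+C\delta+o(1))\big).\tag{8.4}$$
The binomial law is stochastically increasing in $p$. So if $F(\xi)$ stays away from $0$ and $1$, the chain goes in one step from $\{x\le\xi\}$ to $\{x\le\xi'\}$ with probability at least $\exp(-mI(F(\xi),\xi')-o(m))$.

We first reach $\{x\le\rho-\delta\}$. If $\rho_\infty<1$, we follow the iterates of $F$ from $1$ for a bounded number of steps, until they are below $\rho+\delta$. We then jump to $\rho-\delta$ at a cost $C\delta$.

If $\rho_\infty=1$, we get at least one mutant in one step with probability at least $1-Q\ge u/2$. From at least $k\le2\delta m$ mutants, we get at least $2k$ mutants with probability at least $e^{-Ck}/(m+1)$. After $O(\ln m)$ doublings, we have $x\le1-2\delta\le\rho-\delta$. This whole scenario has probability at least $u\exp(-C\delta m-o(m))$.

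In both cases, we follow next a path of $\mathcal P_\delta$ of cost at most $\psi+\delta$. Its length is bounded, by Lemma 6.2. We finally jump to $0$ at a cost $C\delta$. This proves the claim.

Let $x_k$ be the density at time $k$ for the chain at equilibrium. The product of $\mu(x>0)$ and (8.4) is at most $jP(x_0>0,x_1=0)$. When $x>0$, we have $mp\ge Q\ge c$, so that $(1-p)^m\le Cmp(1-p)^{m-1}$. With Lemma 5.2, this gives
$$P(x_0>0,x_1=0)\le C\mu(x=1/m)\le Cme^{Cm/\ell}\,u/K.$$
The factors $u$ cancel. We get (8.1) by letting $\delta$ go to $0$. ∎

*Proof of (8.2).* Take $\delta'=\rho-\delta$ and $X\in\mathcal B$. Consider an excursion from $X$ which enters $\mathcal E$ at time $l$, before returning to $\mathcal B$. Its successive densities form a path of $\mathcal P_\delta$, once the first one is replaced by $\rho-\delta$.

A given path has probability at most $\exp(-m(S-C_\delta l/\ell))$. Indeed, for the first step we use the monotonicity of $I$ in $p$, and for the other steps $p$ stays away from $0$ and $1$. There are at most $(m+1)^l$ paths of length $l$, and $S\ge\max(c_\delta l,\psi-C\delta)$. Summing over the paths and over $l$, we get
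$$P_X(\text{the chain enters }\mathcal E\text{ before returning to }\mathcal B)\le e^{-m(\psi-C\delta-o(1))}.$$
We deduce that, asymptotically,
$$J\le u\operatorname{Master}\,e^{-m(\psi-C\delta)}.\tag{8.5}$$
If $u\ge e^{-\delta m}$, this follows from $\mu(\mathcal B)\le C\operatorname{Master}$. Suppose that $u<e^{-\delta m}$. By Lemma 5.1(c),
$$\mu(\mathcal B\cap\{x<1\})\le CmE(x(1-x))\le Cmu\operatorname{Master}.$$
From $x=1$, the probability of leaving $\mathcal B$ in one step is at most $2^m(2u)^{\delta m}$, which is less than $ue^{-m\psi}$ for $m$ large. Since $\mu(x=1)\le\operatorname{Master}$, inequality (8.5) holds again. Lemma 8.2 now gives (8.2). ∎

## 9. Synthesis

*Proof of Theorem 3.1.* It is enough to argue along subsequences. In the second alternative, $\rho\sqrt n\to+\infty$ because $m\psi\le Cn\rho^2$.

Suppose that $n=o(\ell)$. Then $\Lambda\sim\ln K$ and $m\psi=o(\Lambda)$. Lemmas 5.1(b) and 5.2 give $\operatorname{Master}=K^{-1}e^{o(\ell)}$, as required.

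From now on, $n\ge c\ell$ and $\rho$ has a limit $\rho_\infty\in[-\infty,1]$. If $\rho\sqrt n\le-1$, then $\psi=0$, and Lemma 5.1(b) gives $\sqrt{1+n}\operatorname{Master}\le Ce^{-\Lambda}$. If $\rho\sqrt n\ge-1$ and $\rho_\infty=0$, then $m\psi=(1+o(1))\,n\rho_+^2$ by (3.1), and we apply Proposition 7.3.

There remains the case $\rho_\infty>0$, in which $m\psi$ is of order $n$. In the first alternative, $n\le C\ell$ and $\Lambda\sim\ln K$. The upper bound is (8.1). It implies that $\mu(x\le\delta)\to1$, and (8.2) then gives the lower bound.

In the second alternative, we have $\liminf m\psi/\ln K>1$, as we see by distinguishing between $n\le\ell^2$ and $n\ge\ell^2$. By (8.2), $\mu(x\le\delta)\to0$ for $\delta$ small. By Lemma 5.1(c), $R-\rho\to0$ in probability. Since $|R-x|\le C_1/\ell$, we conclude that $x/\rho\to1$ in $L^2$. ∎

*End of the proof of Theorem 3.3.* The case $\beta=-\infty$ follows from Lemma 5.1(b). Let $\beta=+\infty$. If $\rho\to0$, Proposition 7.3(ii) applies, because $\Lambda$ is bounded above. If $\rho\to\rho_\infty>0$, then $m\psi\ge cK$, and the last paragraph of the previous proof applies. ∎

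*Proof of Corollary 3.4.* For the first statement, let $-\ln(1-u)=\ln\sigma-\lambda\sqrt{s\Lambda/m}$ with $\lambda>0$ fixed. Then $s\rho\sim\lambda\sqrt{s\Lambda/m}$ and $\rho\to0$. By (3.1), $m\psi\sim\lambda^2\Lambda$, so the threshold is at $\lambda=1$. Near the threshold, Lemma 4.1 gives $-\ln(1-u)=\ell q+O(1/\ell)$. This error is negligible compared with $\sqrt{\ell/m}$ when $m\ll\ell^3$.

For the second statement, $\rho\to1-r$, and we use (3.1). For the third, $u\to0$ and $\rho\to1$, and $\psi$ is monotone in $u$, bounded and bounded away from $0$. In these two cases $m\psi$ is of order $n$, so $\Lambda\sim\ell\ln\kappa$ at the threshold. ∎
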